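\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ofr}{{\mathfrak o}}
\newcommand{\pfr}{{\mathfrak p}}
\newcommand{\Ap}{\mathcal A}
\newcommand{\KK}{\mathcal K}
\newcommand{\St}{\mathbf{St}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\noi}{\noindent}

\title{Distinction of the Steinberg representation\\ by volumes of stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Broussous and Court\`es on the
distinction by $\GG(F)$ of the Steinberg representation of $\GG(E)$,
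where $E/F$ is an unramified quadratic extension of non-archimedean
local fields and $\GG$ is a split reductive $F$-group. The equivariant
linear form sends a chamber to the volume of its stabilizer, up to an
explicit sign. Nothing is assumed on the characteristic, the residue
field or the root system.
\end{abstract}

\section*{Introduction}

Let $E/F$ be a separable quadratic extension of non-archimedean local
fields, $\GG$ a connected reductive $F$-group, and $\St_E$ the
Steinberg representation of $\GG(E)$. Given a smooth character $\chi$
of $\GG(F)$, we call $\St_E$ {\it $\chi$-distinguished} when
$$
\Hom_{\GG(F)}(\St_E,\chi)\neq 0 .
$$
For quasi-split $\GG$, D. Prasad attached to $E/F$ a character $\chi_F$
of $\GG(F)$, of order at most $2$, and predicted the following.
\bigskip

\noi {\bf Conjecture} ([Pr], Conjecture 3). {\it The representation
$\St_E$ is $\chi$-distinguished if and only if $\chi=\chi_F$.}
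\bigskip

The case of ${\rm GL}(n)$ is due to Prasad [Pr2] for $n=2$ and to
Anandavardhanan and Rajan [AR] for general $n$. Split groups were
treated by Broussous and Court\`es for unramified $E/F$ ([BC], [C1]),
and by Court\`es for tamely ramified $E/F$ [C2]. In characteristic $0$,
Beuzart-Plessis [BP] deduced the whole conjecture from an integral
formula for multiplicities.

This article gives a new proof of the two theorems of [BC]. The first
one is the following.
\bigskip

\noi {\bf Theorem 1.} {\it Suppose that $E/F$ is unramified and that
$\GG$ is split over $F$. Let $\epsilon_F:\GG(F)\to\{\pm1\}$ be the
orientation character defined in \S2. Then $\St_E$ is
$\epsilon_F$-distinguished.}
\bigskip

The character $\epsilon_F$ is that of [BC]. Court\`es [C1] showed that
it equals $\chi_F$ (see the remark ending \S2). In [BC] the root system
is irreducible and the residue field is large. We need neither
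hypothesis.

The linear form of [BC] is a sum over the building of $\GG(F)$, which
must be shown to converge and to be non-zero. Later treatments remove
the condition on the residue field by means of the formulas of Bott and
Macdonald for Poincar\'e series (see [C2] and [B1]).

Our construction involves only finite sums. Let $\HH$ be the simply
connected cover of the derived group $\GG^{\rm der}$, and put
$H=\HH(F)$. A linear form on $\St_E$ is a function on the chambers of
the building $X_E$ of $\GG(E)$ whose sum around each panel is zero. We
show that the chambers around a panel $P$ form exactly two orbits under
the stabilizer $H_P$, and that an explicit $H$-invariant sign separates
the two. With this sign, set
$$
f(C)=\pm\,\vol(H_C).
$$
The two orbits contribute $\vol(H_P)$ and $-\vol(H_P)$ to the sum
around $P$, so $f$ is a linear form on $\St_E$.

The same two orbits give the second theorem.
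\bigskip

\noi {\bf Theorem 2.} {\it Under the hypotheses of Theorem 1, the space
$\Hom_H(\St_E,\CC)$ has dimension $1$. Consequently
$$
\dim\Hom_{\GG^{\rm der}(F)}(\St_E,\CC)\leqslant 1,
$$
and $\epsilon_F$ is the only character $\chi$ of $\GG(F)$ for which
$\St_E$ is $\chi$-distinguished.}
\bigskip

The description of the orbits around a panel is due to Court\`es (the
appendix of [BC]; see also [B2], Theorem 3.1), and both [B1] and [B2]
rest on it. He sorts chambers by their distance to the building of
$\GG(F)$, constructs Galois-stable apartments, and computes with root
subgroups in several cases, using a form of Lang's theorem at several
points. We sort chambers by the relative position of $C$ and its Galois
conjugate $\sigma C$, and apply Lang's theorem to the fixator of
$C\cup\sigma C$. This gives transitivity in a few lines, with no
computation in root subgroups.

Several ideas are borrowed. Relative positions of this kind, and the
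use of Lang's theorem on them, are classical for flag varieties
(Deligne and Lusztig [DL], Richardson and Springer [RS]). Broussous
[B3] has already described the $H$-orbits of chambers by means of
Galois-stable tori and involutions of the affine Weyl group, so we
claim no novelty for the parametrization in \S3. Our sign is the parity
of the rank function on involutions studied by Incitti and by Hultman
(see [Hul]). In odd residue characteristic, Wang and Zou [WZ] and
Shtotland [Sh] study the Steinberg representation for other symmetric
pairs through graphs of orbits, and [Sh] constructs invariant forms
directly on such graphs.

No result of these works is used in the proofs of Theorems 1 and 2. We
rely on the foundations of Bruhat--Tits theory recalled in \S1, on the
theorems of Borel--Serre and of Lang, and on two textbook facts about
Coxeter groups.

\section{Notation: fields, groups and buildings}

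From now on $E/F$ is unramified and $\GG$ is split over $F$. The groups
$\HH$ and $H$ are as in the introduction. We write:
\medskip

-- $q$ for the cardinality of the residue field of $F$,
\smallskip

-- $L\supset E$ for the completion of a maximal unramified extension of $F$,
\smallskip

-- $\sigma$ for the Frobenius automorphism of $L/F$, so that
$L^\sigma=F$ and $L^{\sigma^2}=E$,
\smallskip

-- $\ofr_F,\ofr_E,\ofr_L$ for the rings of integers, $\pfr_L$ for the
maximal ideal of $\ofr_L$, and $\bar k=\ofr_L/\pfr_L$.
\medskip

The group $H$ is generated by homomorphic images of ${\rm SL}(2,F)$, so
it has no non-trivial character. In particular it is unimodular. We fix
a Haar measure $\vol$ on $H$.

Let $X_E\subset X_L$ be the buildings of $\HH$ over $E$ and over $L$.
They are polysimplicial complexes of the same dimension $d$. A {\it
panel} is a facet of codimension $1$, and $\Ch_E$ is the set of
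chambers of $X_E$. Fix a maximal $F$-split torus $\TT$ of $\GG$, its
apartment $\Ap$, and a chamber $C_0$ of $\Ap$. Let $(W,S)$ be the
affine Weyl group, generated by the reflections in the walls of $C_0$,
and let $\ell$ be its length function. Each panel has a {\it type}
$s\in S$, and each chamber has exactly one panel of each type.

We use the following standard facts ([BT1], [BT2], [T]).
\medskip

(a) {\it Galois action.} The automorphism $\sigma$ acts on $X_L$, with
$\sigma(gx)=\sigma(g)\sigma(x)$ for $g\in\HH(L)$. It fixes $\Ap$
pointwise and preserves types. The set of fixed points of $\sigma^2$ is
the subcomplex $X_E$, which is locally finite.
\smallskip

(b) {\it Group actions.} The groups $\HH(L)$ and $\HH(E)$ preserve
types, and are transitive on the chambers of $X_L$ and of $X_E$
respectively. An element of $\HH(L)$ stabilizing a facet fixes it
pointwise. Every $w\in W$ is induced by an element of $\HH(L)$
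stabilizing $\Ap$. The stabilizer $H_A$ in $H$ of a facet $A$ of $X_E$
is compact and open. The group $\GG(E)$ acts on $X_E$, compatibly with
its action on $\HH(E)$ by conjugation, and permutes the types through
automorphisms of $(W,S)$. The action of $\GG(F)$ commutes with $\sigma$.
\smallskip

(c) {\it Bruhat decomposition.} A pair $(C,D)$ of chambers of $X_L$ is
$\HH(L)$-conjugate to $(C_0,wC_0)$ for a unique $w\in W$, denoted by
$\delta(C,D)$. If $P$ and $Q$ are the panels of type $s$ of $C$ and
$D$, the double coset
$$
\delta(P,Q)=\langle s\rangle\,\delta(C,D)\,\langle s\rangle
$$
depends only on $(P,Q)$, and it classifies the $\HH(L)$-orbits of pairs
of panels of type $s$. We have $\delta(D,C)=\delta(C,D)^{-1}$ and, by
(a), $\delta(\sigma C,\sigma D)=\delta(C,D)$.
\smallskip

(d) {\it Integral models} ([T], 3.4.1 and 3.5.2; [BT2], \S\S1.7 and
4.6). Let $\Omega$ be a non-empty bounded subset of an apartment of
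$X_E$, and let $K_\Omega$ be its pointwise fixator in $\HH(L)$. There
is a smooth affine $\ofr_E$-group scheme $\KK_\Omega$ with generic
fibre $\HH_E$ and $\KK_\Omega(\ofr_L)=K_\Omega$. Its affine algebra is
$\{\varphi\in E[\HH]\ ;\ \varphi(K_\Omega)\subset\ofr_L\}$. Since $\HH$
is simply connected, its special fibre is connected.
\medskip

For a chamber or a panel $A$ of $X_E$, put
$$
w(A)=\delta(A,\sigma A).
$$
This depends only on the $H$-orbit of $A$. We call {\it involution} any
$w\in W$ with $w^2=1$, the identity included. For $C\in\Ch_E$ the
element $w(C)$ is an involution, because
$w(C)=\delta(\sigma C,\sigma^2C)=\delta(\sigma C,C)=w(C)^{-1}$.

\section{The Steinberg representation and its dual}

As in [BC], we start from the following description of $\St_E$.

\begin{theorem} {\rm (Borel and Serre, [BS], \S5)} The
$\GG(E)$-module $\St_E$ is isomorphic to the compactly supported
cohomology space $H^d_c(X_E,\CC)$.
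\end{theorem}

By (b), an orientation of $C_0$ extends uniquely to an
$\HH(E)$-invariant system of orientations of the chambers of $X_E$. So
there are two such systems, opposite to each other. We fix one of them.
An element $g\in\GG(E)$ multiplies it by a sign $\epsilon(g)$. This
defines a character $\epsilon$ of $\GG(E)$, trivial on the image of
$\HH(E)$, and $\epsilon_F$ is its restriction to $\GG(F)$. When the
root system is irreducible, chambers are simplices and $\epsilon(g)$ is
the signature of the permutation of their vertex labels induced by $g$.
This is the definition given in [BC].

A function $f:\Ch_E\to\CC$ is {\it harmonic} if, for each panel $P$ of
$X_E$, the sum of $f$ over the set $\Ch_E(P)$ of chambers of $X_E$
having $P$ as a face is zero.

\begin{proposition} The space $\St_E$ is spanned by vectors $e_C$,
$C\in\Ch_E$, such that $g\,e_C=\epsilon(g)\,e_{gC}$ for $g\in\GG(E)$.
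The formula $\lambda_f(e_C)=f(C)$ defines an isomorphism
$f\mapsto\lambda_f$ from the space of harmonic functions onto the
algebraic dual of $\St_E$.
\end{proposition}

\noi {\it Proof}. The space $H^d_c(X_E,\CC)$ is the quotient of the
space of finitely supported cellular $d$-cochains by the coboundaries
of the panels. Let $e_C$ be the class of the cochain dual to the
oriented chamber $C$. The formula for $g\,e_C$ is the definition of
$\epsilon$. By (b), two chambers in $\Ch_E(P)$ are conjugate under an
element of $\HH(E)$ fixing $P$ pointwise, so they induce the same
orientation on $P$. The relations between the $e_C$ are therefore
spanned by the relations $\sum_{C\in\Ch_E(P)}e_C=0$. $\square$
\medskip

Thus $\lambda_f$ is $H$-invariant if and only if $f$ is, and
$\lambda_f$ lies in $\Hom_{\GG(F)}(\St_E,\epsilon_F)$ if and only if
$f$ is $\GG(F)$-invariant.
\medskip

\noi {\it Remark}. Let $v$ be the normalized valuation of $F$ and
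$2\rho$ the sum of the positive roots. Adjacent chambers of $\Ap$ are
exchanged by a reflection, so they orient $\Ap$ in opposite ways. An
element $t\in\TT(F)$ acts on $\Ap$ by a translation, and
$\sum_{\alpha>0}|v(\alpha(t))|$ walls separate $C_0$ from $tC_0$. Hence
$$
\epsilon_F(t)=(-1)^{v(2\rho(t))}.
$$
This determines $\epsilon_F$, since $\TT(F)$ and the image of $H$
generate $\GG(F)$. It is also the formula for $\chi_F$ given in [C2],
\S3.

\section{Some lemmas on orbits}

Lang's theorem [La] states that $x\mapsto x^{-1}\sigma(x)$ is
surjective on the $\bar k$-points of a smooth connected algebraic group
over $\mathbb F_q$. It lifts to $\ofr_L$ by a well-known argument
(cf.\ [Gr]), which we recall.

\begin{lemma} Let $\Omega$ be as in {\rm (d)}, with
$\sigma\Omega=\Omega$. Then every $z\in K_\Omega$ has the form
$k^{-1}\sigma(k)$ with $k\in K_\Omega$.
\end{lemma}

\noi {\it Proof}. The affine algebra of $\KK_\Omega$ is
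$\sigma$-stable. As $E/F$ is unramified, $\KK_\Omega$ descends to a
smooth $\ofr_F$-model of $\HH$ with connected special fibre. Let
$K^m\subset K_\Omega$ be the kernel of reduction modulo $\pfr_L^m$. By
smoothness, $K_\Omega/K^1$ is the group of $\bar k$-points of the
special fibre. For $m\geqslant1$, the group $K^m/K^{m+1}$ is its Lie
algebra, a vector space $\bar k^N$ on which $\sigma$ raises the
coordinates to the power $q$.

Lang's theorem gives $k_1\in K_\Omega$ with
$k_1z\sigma(k_1)^{-1}\in K^1$. Suppose that
$k_mz\sigma(k_m)^{-1}\in K^m$. Since $x\mapsto x^q-x$ is surjective on
$\bar k$, there is $k_{m+1}\in K^mk_m$ with
$k_{m+1}z\sigma(k_{m+1})^{-1}\in K^{m+1}$. The sequence $(k_m)$
converges to some $k\in K_\Omega$, and $kz\sigma(k)^{-1}=1$. $\square$

\begin{lemma} Let $A$ and $B$ be two chambers of $X_E$, or two panels
of $X_E$ of the same type. If $w(A)=w(B)$, then $B=hA$ for some
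$h\in H$.
\end{lemma}

\noi {\it Proof}. By (c) there is $g\in\HH(L)$ carrying $(A,\sigma A)$
to $(B,\sigma B)$. Since $\sigma^2$ fixes $A$ and $B$, the element
$\sigma(g)$ does the same. So $g^{-1}\sigma(g)\in K_\Omega$, where
$\Omega=A\cup\sigma A$. This set is $\sigma$-stable and, like any union
of two facets of $X_E$, lies in an apartment of $X_E$. By Lemma (3.1),
$g^{-1}\sigma(g)=k^{-1}\sigma(k)$ with $k\in K_\Omega$. Then
$h=gk^{-1}$ is fixed by $\sigma$, so it lies in $H$, and $hA=B$.
$\square$

\begin{lemma} Every involution $w\in W$ is equal to $w(C)$ for some
$C\in\Ch_E$.
\end{lemma}

\noi {\it Proof}. Let $n\in\HH(L)$ induce $w$ on $\Ap$. It fixes a
point $y\in\Ap$, for instance the midpoint of a segment $[x,wx]$. Lemma
(3.1), with $\Omega=\{y\}$, gives $g\in\HH(L)$ such that
$\sigma(g)=gn$. Hence $\sigma(gx)=g(wx)$ for all $x\in\Ap$. It follows
that $C=gC_0$ is fixed by $\sigma^2$, and that
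$\delta(C,\sigma C)=\delta(C_0,wC_0)=w$. $\square$
\bigskip

Let $V=\bigoplus_{s\in S}\RR\alpha_s$ be the geometric representation
of $(W,S)$. For an involution $w$, let $r(w)$ be the multiplicity of
the eigenvalue $-1$ of $w$ on $V$. We have
$(-1)^{\ell(w)}=\det w=(-1)^{r(w)}$, so we may define a sign
$$
\kappa(w)=(-1)^{(\ell(w)+r(w))/2}.
$$
For $s\in S$, put $s*w=sw$ if $sw=ws$, and $s*w=sws$ otherwise.

\begin{lemma} Let $w$ be an involution and let $s\in S$.
\smallskip

(i) The involutions in $\langle s\rangle w\langle s\rangle$ are $w$ and $s*w$.
\smallskip

(ii) We have $\kappa(s*w)=-\kappa(w)$.
\smallskip

(iii) If $\ell(sw)<\ell(w)$, then $\ell(s*w)<\ell(w)$.
\end{lemma}

\noi {\it Proof}. The element $sws$ is an involution, while $sw$ and
$ws=(sw)^{-1}$ are involutions exactly when they are equal. This gives
(i). Now put
$$
e=\ell(sw)-\ell(w)=\ell(ws)-\ell(w)\in\{\pm1\}.
$$

Suppose that $sw\neq ws$. The equalities $\ell(sw)=\ell(ws)$ and
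$\ell(sws)=\ell(w)$ together would force $sw=ws$ ([Hum], Lemma 7.2).
Hence $\ell(sws)=\ell(w)+2e$. Moreover $r(sws)=r(w)$.

Suppose that $sw=ws$. Then $w$ preserves the eigenspaces $\RR\alpha_s$
and $V^s$ of $s$. The root $w\alpha_s$ is positive if and only if
$\ell(ws)>\ell(w)$ ([Hum], Theorem 5.4), so $w\alpha_s=e\alpha_s$. As
$sw$ equals $w$ on $V^s$ and $-w$ on $\RR\alpha_s$, we get
$r(sw)=r(w)+e$. Moreover $\ell(sw)=\ell(w)+e$.

In both cases, passing from $w$ to $s*w$ changes $\ell+r$ by $2e$, and
changes $\ell$ by an integer with the sign of $e$. This gives (ii) and
(iii). $\square$

\begin{proposition} Let $C\in\Ch_E$, let $P$ be its panel of type $s$,
and put $w=w(C)$. Then $H_P$ has exactly two orbits on $\Ch_E(P)$. The
map $D\mapsto w(D)$ takes the value $w$ on one of them and $s*w$ on the
other.
\end{proposition}

\noi {\it Proof}. For $D\in\Ch_E(P)$, the involution $w(D)$ lies in
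$w(P)=\langle s\rangle w\langle s\rangle$. So it is one of the two
distinct elements $w$ and $s*w$. Two chambers of $\Ch_E(P)$ giving the
same element are conjugate under some $h\in H$, by Lemma (3.2). Since
$h$ preserves types, $h\in H_P$.

It remains to see that $s*w$ occurs. By Lemma (3.3) there is
$D\in\Ch_E$ with $w(D)=s*w$. Its panel $Q$ of type $s$ satisfies
$w(Q)=w(P)$, so $hQ=P$ for some $h\in H$, by Lemma (3.2). Then
$hD\in\Ch_E(P)$ and $w(hD)=s*w$. $\square$

\section{Constructing an equivariant linear form}

By \S2, Theorem 1 follows from the next statement.

\begin{theorem} The function
$$
f(C)=\kappa(w(C))\,\vol(H_C),\qquad C\in\Ch_E,
$$
is harmonic, $\GG(F)$-invariant and nowhere zero.
\end{theorem}

\noi {\it Proof}. The function $f$ is nowhere zero because the groups
$H_C$ are open. It is $H$-invariant because $H$ is unimodular.

Let $P$ be a panel of $X_E$ and let $C\in\Ch_E(P)$. Then
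$H_C\subset H_P$, and the sum of $f$ over the $H_P$-orbit of $C$ is
$$
[H_P:H_C]\,\kappa(w(C))\,\vol(H_C)=\kappa(w(C))\,\vol(H_P).
$$
By Proposition (3.5) there are two such orbits, and by Lemma (3.4)(ii)
their contributions cancel. So $f$ is harmonic.

Let $g\in\GG(F)$. As $g$ commutes with $\sigma$, the element $w(gC)$ is
the image of $w(C)$ under an automorphism of $(W,S)$. Such an
automorphism preserves $\ell$ and $r$, hence $\kappa$. Conjugation by
$g$ maps $H_C$ onto $H_{gC}$ and multiplies the Haar measure of $H$ by
a constant $c$. Hence $f(gC)=cf(C)$ for all $C$. Finally
$w(gC_0)=w(C_0)=1$, so $gC_0\in HC_0$ by Lemma (3.2), and $c=1$.
$\square$
\medskip

The vector $e_C$ is fixed by the Iwahori subgroup attached to $C$, and
the fixed space of an Iwahori subgroup in $\St_E$ is a line [Bo]. Since
$\lambda_f(e_C)\neq0$ for all $C$, every non-zero Iwahori-spherical
vector is a test vector for $\lambda_f$, whether or not its Iwahori
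subgroup is Galois-stable.

\section{Multiplicity one}

\begin{lemma} An $H$-invariant harmonic function $\phi$ which vanishes
at $C_0$ is zero.
\end{lemma}

\noi {\it Proof}. We prove that $\phi(C)=0$ by induction on the length
of $w=w(C)$. If $w=1$, then $C\in HC_0$ by Lemma (3.2). Otherwise
choose $s\in S$ with $\ell(sw)<\ell(w)$, and let $P$ be the panel of
type $s$ of $C$. By Proposition (3.5), the set $\Ch_E(P)$ consists of
the orbit $H_PC$ and of chambers $D$ with $w(D)=s*w$. The function
$\phi$ vanishes on the latter, by Lemma (3.4)(iii) and the induction
hypothesis. Harmonicity at $P$ now reads $[H_P:H_C]\,\phi(C)=0$.
$\square$
\bigskip

\noi {\it Proof of Theorem 2}. By Proposition (2.2) and Lemma (5.1),
the space $\Hom_H(\St_E,\CC)$ has dimension at most $1$. It is
therefore spanned by the form $\lambda_f$ of \S4. The image of $H$ in
$\GG(F)$ lies in $\GG^{\rm der}(F)$, which gives the bound for that
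group.

Let $\chi$ be a character of $\GG(F)$ and $\lambda$ a non-zero element
of $\Hom_{\GG(F)}(\St_E,\chi)$. Since $H$ has no non-trivial character,
$\lambda$ is $H$-invariant. So $\lambda$ is a multiple of $\lambda_f$,
and $\chi=\epsilon_F$. $\square$

\end{document}
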